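\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\der}{\partial}
\newcommand{\hd}{\hat\partial}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\w}{\mathfrak w}
\newcommand{\lf}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\title[Half-Witt algebras in all degrees]{Cohomologies of half-Witt algebras in all degrees and their versal deformations}
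\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_n$ be the right-symmetric algebra of Laurent polynomial vector fields in characteristic $0$. Its cohomology with regular and with trivial coefficients is determined in every degree, for arbitrary linear cochains, in terms of configuration spaces of the $n$-torus. In particular, $\dim H^q_{rsym}(W_1,W_1)=2q+1$ for $q\ge2$. A miniversal deformation of $W_n$ is constructed for every $n$.
\end{abstract}

\tableofcontents

\section{Introduction.}

A product $\circ$ is {\it right-symmetric}, or pre-Lie, when its associator is symmetric in the last two arguments. Throughout, $\K$ is a field of characteristic $0$ and $U=\K[x_1^{\pm1},\ldots,x_n^{\pm1}]$. Our subject is the {\it half-Witt algebra}
$$W_n=U\der_1\oplus\cdots\oplus U\der_n,\qquad u\der_i\circ v\der_j=v\der_j(u)\der_i.$$

Dzhumadil'daev \cite{D1} introduced the cohomology $H^*_{rsym}$ which controls deformations of such algebras. He stated a basis of $H^2_{rsym}(W_n,W_n)$, with an outline of the proof, and found $H^2_{rsym}(W_n,\K)$. We compute these cohomologies in all degrees. As in \cite{D1}, no continuity or locality is required of the cochains.

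Let $T=(S^1)^n$, and let $\Conf_m(Y)$ be the space of ordered $m$-tuples of distinct points of $Y$. Let $B$ be the positive degree Gelfand--Fuks cohomology of formal vector fields in $n$ variables, with all degrees lowered by $n$. It is finite-dimensional and lies in degrees $>n$. Put
\begin{equation}\label{Q}
Q_r(Y)=\bigoplus_{m\ge0}\bigl(H^*(\Conf_{r+m}(Y),\K)\otimes B^{\otimes m}\bigr)_{S_m},
\end{equation}
where $S_m$ permutes the last $m$ points and, with Koszul signs, the factors $B$. Let $q_r(t)$ be the Poincar\'e series of $Q_r(T)$, let $h(t)=\prod_{i=1}^n(1+t^{2i-1})$, and let $p(n)$ be the number of partitions of $n$. We prove (Theorem~\ref{main}) that for every $k\ge1$ the dimension of $H^{k+1}_{rsym}(W_n,W_n)$ is the coefficient of $t^k$ in
\begin{equation}\label{series}
(n^2+n)\,h(t)\,q_1(t)+n^2p(n)\,t^n\,h(t)^2\,q_2(t).
\end{equation}
For trivial coefficients the series is $n\,p(n)\,t^nh(t)q_1(t)$. In rank one this gives
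$$\dim H^q_{rsym}(W_1,W_1)=2q+1,\qquad q\ge2.$$

For $n>1$, formula (\ref{series}) confirms the description of $H^2_{rsym}(W_n,W_n)$ in \cite[Theorem 5.3]{D1}. For $n=1$ it corrects \cite[Theorem 5.4]{D1}: the dimension is $5$, not $4$. The missing cocycle is nonlocal,
$$\psi^5(u\der,v\der)=\Res(u\,\der^2v)\,\der .$$
Up to passing to the opposite product, the algebras with product $a\circ b+s\psi^5(a,b)$ already occur as $V^{\beta,1}$ in the classification of graded structures by Kong, Chen and Bai \cite{KCB}.

We also solve the deformation problem to all orders. For $n>1$, deformations of $W_n$ correspond to commuting $(n+1)$-tuples in the affine Lie algebra $\aff_n=gl_n\ltimes\K^n$, up to conjugation (Theorem~\ref{defn}). For $n=1$, the base of a miniversal deformation is
$$\K[[\alpha,\beta,\lambda,\mu,s]]/(\alpha\mu-\beta\lambda,\ s\lambda,\ s\mu)$$
(Theorem~\ref{def1}). In both cases the family is explicit. This answers the question in \cite{D2} of finding prolongation formulas for linear combinations of the basic cocycles.

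The main step is a computation of the cohomology of the Lie algebra $\g$ of $W_n$ with coefficients in $U$, $U^*$, $\End U$ and $\g$. Among other things, $H^k(\g,\g)=0$ for all $k$ and $n$. For $n=1$ and $k\le3$ this is known \cite{Fi,Sch,ES}. The method goes back to the diagonal filtration of Gelfand and Fuks \cite{F}. Continuous cohomology of smooth vector fields was computed by Haefliger \cite{Ha} and Bott and Segal \cite{BS}, and with tensor coefficients by Tsujishita \cite{Ts}. The closest algebraic result is that of Hennion and Kapranov \cite{HK}, who treat arbitrary cochains on any smooth affine variety, with trivial coefficients. We borrow from them the use of formal completions along diagonals, and from Bendersky and Gitler \cite{BG} a graph complex, but we do not use their theorems. Billig and Dykes \cite{BD} allow tensor coefficients, for cochains that are differential operators.

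The algebras $W_n({\bf m})$ of positive characteristic, also considered in \cite{D1}, are not treated here. For $n>1$ each coefficient of $q_r(t)$ is computed by an explicit finite complex, but we have no closed formula for the whole series.

\section{Right-symmetric algebras and affine representations.}

\subsection{Cochains}
Let $A$ be a right-symmetric algebra. Denote by $\g$ the space $A$ with the bracket $[a,b]=b\circ a-a\circ b$. This is opposite to the bracket of \cite{D1}; for $W_n$ it is the usual bracket of vector fields. Denote by $V$ the space $A$ with the $\g$-action $\rho(b)a=a\circ b$.

For an $A$-module $M$ one has $C^{k+1}_{rsym}(A,M)=\Hom(A\otimes\wedge^kA,M)$. The space $C^1(A,M)=\Hom(A,M)$ is a $\g$-module under
\begin{equation}\label{action}
(b\cdot f)(a)=f(a)\circ b-f(a\circ b)+a\circ f(b).
\end{equation}
By \cite[Theorem 3.4]{D1}, moving the first argument into the coefficients gives
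\begin{equation}\label{dzh}
H^{k+1}_{rsym}(A,M)\cong H^k(\g,C^1(A,M)),\qquad k\ge1.
\end{equation}

\subsection{The module $C^1(A,A)$}
Let $\aff(V)=\End V\ltimes V$. The map $\kappa_0(a)=(\rho(a),a)$ is the classical affine representation of $\g$ (see \cite{Me}). It makes $\aff(V)$ a $\g$-module.

\begin{prp}\label{affine}
With $\pi(f,v)=f-\rho(v)$, the sequence of $\g$-modules
$$0\to\g\xrightarrow{\kappa_0}\aff(V)\xrightarrow{\pi}C^1(A,A)\to0$$
is exact. If $e\circ a=a$ for all $a\in A$, then $(f,v)\mapsto(f,v+fe)$ is an automorphism of $\aff(V)$ taking $(\rho(a),0)$ to $\kappa_0(a)$. In that case $\aff(V)\cong\End V\oplus V$ as a $\g$-module.
\end{prp}

\pf The kernel of $\pi$ is the submodule $\kappa_0(\g)$, and $\End V$ is a linear complement to it. We have $[\kappa_0(b),(f,0)]=([\rho(b),f],-f(b))$. The image of this under $\pi$ is $[\rho(b),f]+\rho(f(b))$, which is (\ref{action}). The automorphism is conjugation by a translation, and $\rho(a)e=a$. $\bullet$

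\medskip
The algebra $W_n$ has the left unit $e=\sum x_i\der_i$. For it $V\cong\K^n\otimes U$ and $\End V\cong gl_n\otimes\End U$, where $\g$ acts trivially on $\K^n$ and $gl_n$.

\section{Cohomologies of Lie algebras of vector fields.}

In this section $\g=\operatorname{Der}U$ and $X=\operatorname{Spec}U$. Put $D_i=x_i\der_i$ and $\theta_i=dx_i/x_i$. Let $\h$ be the span of the $D_i$, let $\m\subset U$ be the ideal of the point $1\in X$, and let $\p=\m\g$. We regard $\theta_i$ both as a differential form and as a cocycle in $C^1(\g,U)$.

\subsection{Formal vector fields}
Let $\hat U=\K[[y_1,\ldots,y_n]]$ and $\hd_i=\der/\der y_i$. Let $\w=\bigoplus\hat U\hd_i$, and let $\lf\subset\w$ consist of the fields vanishing at $0$. Cochains and duals are continuous for these formal objects, and only for them. The {\it weight} is the eigenvalue of $\sum y_i\hd_i$. By Cartan's formula, the parts of nonzero weight of the chain and cochain complexes are contractible.

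Let $\varepsilon_i\in C^1(\w)$ be the constant term of the coefficient of $\hd_i$. Let $F^p\subset C^*(\w)$ be the $p$-th power of the ideal generated by the $\varepsilon_i$. Then $F^{n+1}=0$, and $F^1$ restricts to zero on $\lf$.

The projection $\w\to gl_n$ defines Chern cocycles $c_j\in C^{2j}(\w)$, homogeneous of degree $j$ in the $\varepsilon_i$, and transgressions $u_j\in C^{2j-1}(\w)$, $1\le j\le n$. All have weight $0$. The restrictions of the $u_j$ to $\lf$ are the standard generators of the exterior algebra $\Lambda=H^*(gl_n)$. Write $u_I=u_{i_1}\cdots u_{i_r}$ for $i_1<\cdots<i_r$, write $c_J=c_{j_1}\cdots c_{j_s}$ for $j_1\le\cdots\le j_s$, and put $|J|=\sum j_l$. We use two classical facts, due to Gelfand--Fuks and Vey (\cite{GF}, \cite[\S2.2]{F}, \cite{Go}).

\begin{itemize}
\item[(a)] The $c_J$ with $|J|\le n$ form a basis of the relative complex $C^*(\w,gl_n)$.
\item[(b)] The cocycles $u_Ic_J$ with $I,J$ nonempty, $i_1\le j_1$ and $|J|\le n<i_1+|J|$ give a basis of $H^{>0}(\w)$.
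\end{itemize}

Let $B_0$ be the span of the cocycles in (b). They have degree at least $2n+1$, and $B$ is $B_0$ with degrees lowered by $n$. Let $ev\in\hat U^*$ be evaluation at $0$. Let $N\subset C^*(\w,\hat U^*)$ be the span of all $ev\cdot u_Ic_J$ with $|J|=n$ and $I$ arbitrary. In (b) we have $2|J|>n$. Hence, already for cochains,
\begin{equation}\label{zero}
B_0\cdot B_0=0,\qquad B_0\cdot N=0,\qquad B_0|_{\lf}=0,\qquad N|_{\lf}=0.
\end{equation}

\begin{lm}\label{local}
{\rm i)} $H^*(\lf)=\Lambda$, and $H^*(\lf,\hat M^*)=0$ if $\hat M$ is the completion at $1$ of $\m$ or of $\m/\m^2$.

{\rm ii)} The elements $ev\cdot u_Ic_J$, $|J|=n$, are cocycles and give a basis of $H^*(\w,\hat U^*)$.
\end{lm}

\pf i) The weights of $\lf$ are nonnegative, and its part of weight $0$ is $gl_n$. The weights of $\hat M$ are positive.

ii) As a vector space, $C^*(\w,\hat U^*)=\wedge(\varepsilon)\otimes\K[\hd]\otimes C^*(\lf)$. Filter it by $p-s$, where $p$ and $s$ are the degrees in the first two factors. The differential does not decrease $p-s$. The part preserving $p-s$ is the sum of two terms. One is the Koszul operator $\pm\sum\varepsilon_i\hd_i$. The other is the differential of $\lf$, acting on $\wedge(\varepsilon)\otimes\K[\hd]$ through $gl_n$.

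The Koszul complex is exact except at $p=n$, $s=0$, where $p-s$ is maximal. So the subcomplex $ev\cdot F^n\cong F^n$ carries all the cohomology. Now $F^n$ is the shifted complex $C^*(\lf,\wedge^n(\w/\lf)^*)$, and $gl_n$ is a reductive retract of $\lf$. By the Hochschild--Serre theorem \cite[Theorem 12]{HS}, $H^*(F^n)$ is the tensor product of $\Lambda$ with the cohomology of $F^n\cap C^*(\w,gl_n)$. By (a), the latter has the basis $c_J$, $|J|=n$. $\bullet$

\subsection{Reduction to the isotropy subalgebra}
\begin{prp}\label{iso}
Let $M$ be $\K$ or $U$, and let $M'$ be $U$ or $\g$. There is an isomorphism of $\wedge(\theta_1,\ldots,\theta_n)$-modules
$$H^*(\g,\Hom(M,M'))\cong\wedge(\theta_1,\ldots,\theta_n)\otimes H^*(\p,\Hom(M,M'/\m M')).$$
\end{prp}

\pf The spaces $\g,M,M'$ are ${\bf Z}^n$-graded by the action of $\h$. A cochain is a sum of homogeneous components of degrees $\nu\in{\bf Z}^n$, and this sum is finite on each set of arguments. For $\nu\ne0$ choose $i$ with $\nu_i\neq0$. The operators $\nu_i^{-1}\iota(D_i)$ together contract the components with $\nu\ne0$. So we may restrict to $\h$-invariant cochains.

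The $\theta_i$ are invariant cocycles and $\theta_i(D_j)=\delta_{ij}$. Hence the invariant complex is the tensor product of $\wedge(\theta_1,\ldots,\theta_n)$ with the complex relative to $\h$. Restriction to $\p$ followed by reduction modulo $\m M'$ is a chain map from the relative complex to $C^*(\p,\Hom(M,M'/\m M'))$. It is bijective, because $\g=\h\oplus\p$ and every homogeneous component of $M'$ maps isomorphically onto $M'/\m M'$. $\bullet$

\subsection{Jets and completions}
We place $k$-chains in cohomological degree $-k$ and use the Koszul sign rule. The boundary $d_{lie}$ is normalized so that $[d_{lie},a\wedge]$ is the action $L_a$ of $a$. The complex $C_*(\w)$ is the direct sum of $\K$ and the subcomplex $\bar C_*(\w)$ of chains of positive degree; the same holds for $\g$. Tensor products of formal objects, and the symbol $\hot$, are completed by taking the product over all weights in each degree.

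The Taylor expansion $f\mapsto f(ze^y)$, $D_i\mapsto\hd_i$, at a variable point $z\in X$ gives a chain map $j:C_*(\g)\to\Omega^0(X)\hot C_*(\w)$. Its image is annihilated by $\nabla=d-\sum\theta_iL_{\hd_i}$. Put $\tau=\sum\theta_i\,\hd_i\wedge$. Then $[d,\tau]=0$, and $[d_{lie},\tau]=-\sum\theta_iL_{\hd_i}$ commutes with $\tau$. Therefore
\begin{equation}\label{untwist}
e^\tau(\nabla+d_{lie})=(d+d_{lie})\,e^\tau .
\end{equation}
Thus $\Phi=e^\tau j$ is a chain map from $C_*(\g)$ to $(\Omega^*(X)\hot C_*(\w),\,d+d_{lie})$. It commutes with the coproducts of the exterior algebras, since $\tau$ is multiplication by a primitive element. All this holds equally with coefficients in $U$ and $\hat U$.

\begin{lm}\label{poincare}
Let $Y\subset X^l$ be a subtorus, and let $y$ denote $nl$ formal variables. Taylor expansion at the points of $Y$ is a quasi-isomorphism from the completion of $\K[X^l]$ along $Y$ to
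$$\Bigl(\Omega^*(Y)[[y]],\ d-\sum_\nu\theta_\nu|_Y\,\der/\der y_\nu\Bigr).$$
\end{lm}

\pf After a monomial change of coordinates, $X^l=Y\times Y'$. The variables $y'$ along $Y'$ are then parameters on both sides, so we may assume $Y=X^l$. The filtration by the order in $y$ plus the degree of the form is complete. Its graded complex is the Koszul complex with differential $-\sum\theta_\nu\der/\der y_\nu$, whose cohomology is $\K[Y]$ in degree $0$. $\bullet$

\medskip
For a finitely generated module $F$ on an affine variety and a closed subset $Y$, let $F_Y$ be the completion of $F$ along $Y$. Let $F_{Y|Z}$ be the two-term complex $F_Y\to F_{Y\cap Z}$.

\begin{lm}\label{excision}
{\rm i)} If $Y=Z\cup Y_1\cup\cdots\cup Y_r$ and $Y_i\cap Y_j\subset Z$ for $i\ne j$, then $F_{Y|Z}\to\bigoplus_iF_{Y_i|Z}$ is a quasi-isomorphism.

{\rm ii)} If $Y\cap Z$ is a finite union of closed sets $Y_e$, then $F_{Y|Z}$ maps quasi-isomorphically to the \v Cech complex $\bigoplus_SF_{Y_S}[-|S|]$. Here $S$ runs over sets of indices, $Y_S=\bigcap_{e\in S}Y_e$ and $Y_\emptyset=Y$.

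{\rm iii)} If the supports of the kernel and cokernel of $F\to F'$ meet $Y$ only inside $Z$, then $F_{Y|Z}\to F'_{Y|Z}$ is a quasi-isomorphism.
\end{lm}

\pf Let $I,I'$ be the ideals of closed sets $Y,Y'$. By the Artin--Rees lemma, the filtrations $I^lF\cap I'^lF$ and $(II')^lF$ are cofinal. Passing to the limit gives the exact sequence
$$0\to F_{Y\cup Y'}\to F_Y\oplus F_{Y'}\to F_{Y\cap Y'}\to0 .$$
Statements i) and ii) follow by induction on the number of sets. Statement iii) holds because completion is exact and $F_Y$ depends only on the intersection of $Y$ with the support of $F$. $\bullet$

\subsection{The diagonal filtration}
Let $T^\circ=T\setminus\{1\}$. Let $P$ be a space of dimension $p(n)$ placed in degree $n$. Thus $N$, with degrees lowered by $n$, is $P\otimes\Lambda$.

\begin{thm}\label{loc}
There are isomorphisms of graded vector spaces
\begin{align*}
H^*(\p,(\m/\m^2)^*)&=0,& H^*(\p,\m^*)&\cong P\otimes\Lambda\otimes\Lambda\otimes Q_1(T^\circ),\\
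H^*(\p,\K)&\cong\Lambda\otimes Q_0(T^\circ),& H^*(\g,U^*)&\cong P\otimes\Lambda\otimes Q_1(T).
\end{align*}
\end{thm}

\pf We compute the homology of $C=C_*(\p,M)$, where $M$ is one of the $U$-modules $\m/\m^2$, $\K=U/\m$, $\m$. Put $\tilde M=U$ if $M=\m$, and $\tilde M=0$ in the other two cases. For $C_*(\g,U)$ take $\tilde M=U$, and delete everywhere below the base point $w_0=1$, the index $0$ and the tensor factor numbered $0$. Nothing else changes.

\smallskip
{\it Step 1. Local complexes.} Number the factors of $C_*(\lf)\otimes\bar C_*(\w)^{\otimes m}$ by $0,\ldots,m$. Define $\mathcal Y_{m,0}$ by replacing factor $0$ with $C_*(\lf,\hat M)$. For $a>0$ define $\mathcal Y_{m,a}$ by replacing factor $a$ with $C_*(\w,\hat U)$ if $\tilde M=U$, and put $\mathcal Y_{m,a}=0$ otherwise. Let $\mathcal Y_m=\bigoplus_a\mathcal Y_{m,a}$.

By (b), Lemma~\ref{local} and the K\"unneth formula, the cohomology of the dual complex is represented by the following finite-dimensional space $\mathcal L_m$ of cocycles:
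$$\mathcal L_m=\begin{cases}0,&M=\m/\m^2,\\ \Lambda\otimes B_0^{\otimes m},&M=\K,\\ \Lambda\otimes\bigoplus_{a=1}^mB_0^{\otimes(a-1)}\otimes N\otimes B_0^{\otimes(m-a)},&M=\m.\end{cases}$$
The parts of $\mathcal Y_m$ of nonzero weight are contractible, and the part of weight $0$ is finite-dimensional. So for any bounded complex $\Omega$, evaluation of the cocycles is a quasi-isomorphism
\begin{equation}\label{eval}
\Omega\hot\mathcal Y_m\to\Omega\otimes\mathcal L_m^* .
\end{equation}

{\it Step 2. The model.} An {\it edge} is a two-element subset of $\{0,\ldots,m\}$. Put $w_0=1$. For a set $S$ of edges consider the subtorus
$$X_S=\{(w_1,\ldots,w_m)\in X^m:\ w_a=w_b\text{ for all }\{a,b\}\in S\}.$$
Let $\Gamma_m=\bigoplus_S\Omega^*(X_S)[-|S|]$, with the de Rham and \v Cech differentials. Put $\mathcal D_m=(\Gamma_m\otimes\mathcal L_m^*)^{S_m}$.

Define $\Psi_m:C\to\Omega^*(X^m)\otimes\mathcal L_m^*$ as follows. Take the iterated coproduct with $m+1$ factors, and sum over all positions $a$ of the coefficient $M$, replacing $M$ by $\tilde M$ if $a>0$. Project the factors of positive index without coefficients to $\bar C_*$. Expand factor $0$ at the point $1$, and apply $\Phi$ at $w_a$ to each factor $a>0$. Then evaluate the cocycles of $\mathcal L_m$. The projection to $\bar C_*$ does not affect the result, because $\Phi(1)=e^\tau$ involves only chains of degree at most $n$.

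We claim that $\Psi_m(c)$ pulls back to zero on $X_{\{e\}}$ for every edge $e$. On $w_a=w_b$, $a,b>0$, the cocycles in positions $a$ and $b$ enter only through their product, because $\Phi$ commutes with coproducts. On $w_a=1$ the corresponding $\tau$ vanishes and $j(\p)\subset\lf$, so the cocycle in position $a$ enters only through its restriction to $\lf$. In both cases we get zero by (\ref{zero}).

Hence $\Psi_m$ is a chain map $C\to\mathcal D_m$ with values in the summand $S=\emptyset$. We shall show that the maps $\Psi_m$ identify the homology of $C$ with that of $\bigoplus_m\mathcal D_m$.

\smallskip
{\it Step 3. The filtration.} The space $F_k=\p^{\otimes k}\otimes M$ is a finitely generated module on $X^{k+1}$, and $C_k$ is its part skew-symmetric under $S_k$. Let $Z_m\subset X^{k+1}$ be the closed set of tuples having at most $m$ distinct entries other than $1$. Let $C^{(m)}_k$ be the skew-symmetric part of $(F_k)_{Z_m}$, and put $C^{(-1)}=0$.

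The boundary $d_{lie}$ is a sum of first order differential operators followed by restrictions to diagonals. The diagonal embeddings $X^k\to X^{k+1}$ send $Z_m$ into $Z_m$. So $d_{lie}$ is continuous, and we obtain a tower of complexes $C\to C^{(m)}\to C^{(m-1)}$, with $C_k=C_k^{(m)}$ for $m>k$. On $C_k$ the map $\Psi_m$ depends only on a finite jet along $Z_m$, so it extends to $C^{(m)}$. We prove by induction that
\begin{equation}\label{tower}
(\Psi_0,\ldots,\Psi_m):C^{(m)}\to\mathcal D_0\oplus\cdots\oplus\mathcal D_m
\end{equation}
is a quasi-isomorphism. Let $R_m$ be the total complex of $C^{(m)}\to C^{(m-1)}$. By the five lemma, it suffices to prove that
\begin{equation}\label{layer}
R_m\to\mathcal D_m,\qquad(c,c')\mapsto\Psi_m(c),
\end{equation}
is a quasi-isomorphism.

\smallskip
{\it Step 4. Excision.} Consider the maps $\varphi:\{1,\ldots,k+1\}\to\{0,\ldots,m\}$ whose image contains $1,\ldots,m$. Let $X_{\varphi,S}\subset X^{k+1}$ be the image of $X_S$ under $w\mapsto(w_{\varphi(i)})_i$, and let $X_\varphi=X_{\varphi,\emptyset}$. The group $S_m$ acts freely on the maps $\varphi$, and $X_\varphi$ depends only on the orbit. We have
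$$Z_m=Z_{m-1}\cup\bigcup_\varphi X_\varphi,\qquad X_\varphi\cap Z_{m-1}=\bigcup_eX_{\varphi,\{e\}},$$
and the sets $X_\varphi$ of different orbits meet only inside $Z_{m-1}$.

Let $F_{k,\varphi}$ be obtained from $F_k$ by replacing $\p$ with $\g$, and $M$ with $\tilde M$, in all positions $i$ with $\varphi(i)\ne0$. The kernel and cokernel of $F_k\to F_{k,\varphi}$ are supported where one of these coordinates equals $1$. On $X_\varphi$ this happens only inside $Z_{m-1}$.

Let $\mathcal G_{m,S}$ be, in chain degree $k$, the skew-symmetric part of the space $\bigoplus_\varphi(F_{k,\varphi})_{X_{\varphi,S}}$. Group the tensor positions by the value of $\varphi$. This exhibits $\mathcal G_{m,S}$ as a completion of the sum over $a$ of the complexes $C_*(\p)\otimes\bar C_*(\g)^{\otimes m}$, with coefficients $M$ (if $a=0$) or $\tilde M$ (if $a>0$) inserted in factor $a$. We give it the tensor product differential. Let $\mathcal G_m=\bigoplus_S\mathcal G_{m,S}[-|S|]$, with the \v Cech differential added.

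The passage to smaller closed sets is induced by the iterated coproduct. It therefore defines a chain map
\begin{equation}\label{first}
R_m\to\mathcal G_m^{S_m},
\end{equation}
which sends $c$ to the summand $S=\emptyset$ and $c'$ to the summands with $|S|=1$. For each fixed $k$ it is a quasi-isomorphism by parts i), iii) and ii) of Lemma~\ref{excision}. The \v Cech degree is bounded, so (\ref{first}) is a quasi-isomorphism.

\smallskip
{\it Step 5. The layers.} Fix $S$. Taylor expansion gives a chain map
$$\mathcal G_{m,S}\to(\Omega^*(X_S)\hot\mathcal Y_m,\ \nabla+d_{lie}),$$
where $\nabla=d-\sum_{a>0}\sum_i\theta_i(w_a)L^{(a)}_{\hd_i}$ and the superscript indicates the factor. For each $k$ and $\varphi$ it is a quasi-isomorphism by Lemma~\ref{poincare}. Indeed, the positions with $\varphi(i)\ne0$ carry free modules, and those with $\varphi(i)=0$ only contribute parameters. The degree of forms is bounded, so the total map is a quasi-isomorphism.

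Now apply (\ref{untwist}) in each factor $a>0$, and then (\ref{eval}). We obtain a quasi-isomorphism $\mathcal G_{m,S}\to\Omega^*(X_S)\otimes\mathcal L_m^*$. These maps commute with $S_m$ and with the \v Cech differential. They therefore give a quasi-isomorphism $\mathcal G_m^{S_m}\to\mathcal D_m$.

Compose it with (\ref{first}). On $c$ the composite is $\Psi_m$ by construction. On $c'$ it depends only on a finite jet along $Z_{m-1}$. It vanishes on the dense image of $C$ by Step 2, so it vanishes on all of $C^{(m-1)}$. Thus the composite is (\ref{layer}), and (\ref{tower}) is a quasi-isomorphism. Since the tower stabilizes in each degree, $H(C)\cong\bigoplus_mH(\mathcal D_m)$.

\smallskip
{\it Step 6. Configuration spaces.} The invariant forms on the tori $X_S$ form a finite-dimensional subcomplex of $\Gamma_m$ with the same cohomology. It is defined over ${\bf Q}$, and it is also the complex of invariant forms on the corresponding compact subtori of $T^m$. By Mayer--Vietoris it computes the cohomology of $T^m$ relative to the union of the subtori $w_a=w_b$. Hence $H^*(\Gamma_m)=H^*_c(\Conf_m(T^\circ))$, equivariantly.

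Poincar\'e duality gives
$$H^i(\Gamma_m)^*\cong H^{nm-i}(\Conf_m(T^\circ))\otimes\mathrm{sgn}^{n}.$$
The shift by $nm$ and the sign are exactly accounted for by lowering the degree of each of the $m$ factors $B_0$ or $N$ in $\mathcal L_m$ by $n$. When $N$ occurs, $\mathcal L_m$ is induced from $S_{m-1}$, and the point carrying $N$ becomes the distinguished point in $Q_1$. Dualizing $H(C)$ gives the stated formulas. $\bullet$

\begin{crl}\label{lie}
We have $H^*(\g,\g)=0$ and
\begin{align*}
H^*(\g,U)&\cong\Lambda\otimes Q_1(T),\\
H^*(\g,\End U)&\cong\bigl(\Lambda\otimes Q_1(T)\bigr)\oplus\bigl(P\otimes\Lambda\otimes\Lambda\otimes Q_2(T)\bigr).
\end{align*}
\end{crl}

\pf As $\p$-modules, $\g/\m\g\cong(\m/\m^2)^*$ and $U=\K\oplus\m$. Translating the first point to $1$ gives $\Conf_{l+1}(T)\cong T\times\Conf_l(T^\circ)$. Hence $Q_{r+1}(T)\cong\wedge(\theta_1,\ldots,\theta_n)\otimes Q_r(T^\circ)$. Now combine Proposition~\ref{iso} and Theorem~\ref{loc}. $\bullet$

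\section{Deformations of right-symmetric algebras.}

\subsection{Deformations of the affine representation}
Let $R$ be a local Artinian $\K$-algebra with maximal ideal $\n$ and residue field $\K$. Let $\Def_A(R)$ be the set of $R$-bilinear right-symmetric products on $A\otimes R$ that reduce to $\circ$, modulo isomorphisms that reduce to the identity.

Consider the differential graded Lie algebra $L=C^*(\g,\aff(V))$. Its Maurer--Cartan elements over $R$ correspond to Lie homomorphisms $\kappa=(\rho_R,q):\g\otimes R\to\aff(V)\otimes R$ that lift $\kappa_0$. The set $\Def_L(R)$ consists of their conjugacy classes under $G=\exp(\aff(V)\otimes\n)$. For such a $\kappa$ the map $q$ is bijective, and we put
\begin{equation}\label{product}
a\circ_\kappa b=q^{-1}\bigl(\rho_R(b)\,q(a)\bigr).
\end{equation}

\begin{prp}\label{functor}
If $H^1(\g,\g)=H^2(\g,\g)=0$, then {\rm(\ref{product})} defines an isomorphism of functors $\Def_L\to\Def_A$. On tangent spaces it is induced by $\pi$.
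\end{prp}

\pf Since $\kappa$ is a homomorphism, $\circ_\kappa$ is right-symmetric and has the undeformed bracket. Since $H^2(\g,\g)=0$, every deformation of $A$ is equivalent to one with the undeformed bracket. The latter is $\circ_\kappa$ for its own affine representation $\kappa$.

An isomorphism $\phi$ from $\circ_\kappa$ to $\circ_{\kappa'}$ is the same as an automorphism $\phi$ of $\g\otimes R$ such that $\kappa'\phi=\Ad(\gamma)\kappa$ for a linear $\gamma\in G$; necessarily $\gamma=q'\phi q^{-1}$. Since $H^1(\g,\g)=0$, the automorphism $\phi$ is a product of maps $\exp\ad a$ with $a\in\g\otimes\n$. Also
$$\kappa'\exp\ad a=\Ad(\exp\kappa'(a))\,\kappa'.$$
So isomorphic products come from conjugate homomorphisms.

Conversely, $a\mapsto\exp(\kappa'(a))(0)=q'(a)+\cdots$ is a bijection $\g\otimes\n\to V\otimes\n$. So each element of $G$ has the form $\exp(\kappa'(a))\gamma$ with $\gamma$ linear. If it conjugates $\kappa$ to $\kappa'$, then $\exp(-\ad a)$ is an isomorphism of the products.

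For $\kappa=\kappa_0+t(f,v)$ the linear term of (\ref{product}) is $f(b)a+v(a)\circ b-v(a\circ b)$. It differs from $f(b)a-a\circ v(b)$ by the coboundary of $v$. $\bullet$

\subsection{Comparison and obstructions}
We use two standard facts on differential graded Lie algebras \cite{GM,Ma}.

\begin{itemize}
\item[(c)] A morphism $L'\to L$ that is bijective on $H^0$ and $H^1$ and injective on $H^2$ induces an isomorphism $\Def_{L'}\to\Def_L$.
\item[(d)] If $H^1(L)$ and $H^2(L)$ are finite-dimensional, then $\Def_L$ has a miniversal family with base $\K[[H^1(L)^*]]/I$. The ideal $I$ is generated by the components of a formal map $H^1(L)\to H^2(L)$ of the form $\xi\mapsto\frac12[\xi,\xi]+(\text{terms of degree}\ge3)$.
\end{itemize}

\section{Calculations}

\subsection{Cohomologies of $W_n$ in the regular and trivial modules}
\begin{thm}\label{main}
For all $n\ge1$ and $k\ge1$, the space $H^{k+1}_{rsym}(W_n,W_n)$ is isomorphic to the component of degree $k$ of
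$$\bigl(\aff_n\otimes\Lambda\otimes Q_1(T)\bigr)\oplus\bigl(gl_n\otimes P\otimes\Lambda\otimes\Lambda\otimes Q_2(T)\bigr).$$
The space $H^{k+1}_{rsym}(W_n,\K)$ is isomorphic to the component of degree $k$ of $\K^n\otimes P\otimes\Lambda\otimes Q_1(T)$.
\end{thm}

\pf Since $H^*(\g,\g)=0$, Proposition~\ref{affine} gives
$$H^k(\g,C^1(A,A))\cong H^k(L)\cong\bigl(gl_n\otimes H^k(\g,\End U)\bigr)\oplus\bigl(\K^n\otimes H^k(\g,U)\bigr).$$
Apply (\ref{dzh}) and Corollary~\ref{lie}. For trivial coefficients, (\ref{action}) shows that $C^1(A,\K)=V^*\cong\K^n\otimes U^*$, and Theorem~\ref{loc} applies. $\bullet$

\begin{crl}\label{dims}
{\rm i)} $\dim H^q_{rsym}(W_1,W_1)=2q+1$ for $q\ge2$, and $\dim H^q_{rsym}(W_1,\K)=2$ for $q\ge3$.

{\rm ii)} For $1\le k\le n$, the dimension of $H^{k+1}_{rsym}(W_n,W_n)$ is the coefficient of $t^k$ in $(n^2+n)(1+t)^nh(t)+n^2p(n)t^n$. In particular, $\dim H^2_{rsym}(W_n,W_n)=n(n+1)^2$ for $n>1$.

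{\rm iii)} $H^q_{rsym}(W_n,\K)=0$ for $2\le q\le n$, and $\dim H^{n+1}_{rsym}(W_n,\K)=n\,p(n)$.
\end{crl}

\pf i) For $n=1$ the space $B$ is a line in degree $2$. The space $\Conf_{r+m}(S^1)$ is homotopy equivalent to $(r+m-1)!$ circles, which $S_m$ permutes freely. Hence $q_1=(1+t)/(1-t^2)$ and $q_2=(1+t)/(1-t^2)^2$. The series (\ref{series}) becomes
$$\frac{(1+t)(2-t)}{(1-t)^2}=2+\sum_{k\ge1}(2k+3)t^k .$$
The series for trivial coefficients is $t(1+t)/(1-t)$.

ii), iii) The space $B$ lies in degrees $>n$, and $\Conf_2(T)$ is connected. $\bullet$

\subsection{Deformations of $W_n$, $n>1$}\label{secn}
By Proposition~\ref{affine} we may let $\g$ act on $\aff(V)$ through $(\rho,0)$. A homomorphism $(\rho_R,\sigma)$ lifting $(\rho,0)$ then gives the product (\ref{product}) with
\begin{equation}\label{shift}
q(a)=\rho_R(a)e+\sigma(a).
\end{equation}
Constant matrices and constant vectors form an invariant subalgebra $\aff_n\subset\aff(V)$. We identify its element $(f,v)$ with the affine vector field $E=fe+v$, so that $fa=E\circ a$.

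Let $\theta_0\in C^1(\g,U)$ be the divergence cocycle, $\theta_0(\sum f_iD_i)=\sum D_i(f_i)$. The class of $\theta_r\otimes E\in L^1$ corresponds under $\pi$ to the right-symmetric cocycle $(a,b)\mapsto\theta_r(b)[a,E]$. These cocycles span the same space as the four types listed in \cite[Theorem 5.3]{D1}.

\begin{thm}\label{defn}
Let $n>1$. Then $\Def_{W_n}(R)$ is naturally in bijection with the set of commuting tuples $(E_0,\ldots,E_n)$ in $\aff_n\otimes\n$, modulo conjugation by $\exp(\aff_n\otimes\n)$. The product corresponding to a tuple is
$$(a,b)\mapsto q^{-1}\Bigl(q(a)\circ b+\sum_{r=0}^n\theta_r(b)\,E_r\circ q(a)\Bigr),\qquad q(a)=a+\sum_{r=0}^n\theta_r(a)E_r .$$
Every class in $H^2_{rsym}(W_n,W_n)$ contains a unique cocycle $\sum_r\theta_r(b)[a,E_r]$ with $E_r\in\aff_n$. It extends to a formal deformation if and only if the $E_r$ commute.
\end{thm}

\pf Consider $L'=\wedge(\theta_0,\ldots,\theta_n)\otimes\aff_n$ with zero differential, and its natural morphism to $L$. The cocycle $\theta_0$ is relative to $\h$. Its restriction to $\p$, evaluated at $1$, is the nonzero trace character. By Proposition~\ref{iso}, $\wedge(\theta_0,\ldots,\theta_n)$ embeds in $H^*(\g,U)$. The inclusion $U\to\End U$ has the equivariant left inverse $f\mapsto f(1)$. Hence $L'\to L$ is injective on cohomology, for every $n\ge1$.

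For $n>1$, Corollary~\ref{lie} gives $\dim H^0(L)=n^2+n$ and $\dim H^1(L)=(n^2+n)(n+1)$. So the morphism is bijective on $H^0$ and $H^1$. By (c) and Proposition~\ref{functor}, $\Def_{W_n}\cong\Def_{L'}$. The Maurer--Cartan equation for $\sum\theta_r\otimes E_r$ says that the $E_r$ commute, and the gauge action is conjugation. The formula for the product follows from (\ref{product}) and (\ref{shift}).

If $E_r\in\aff_n$ commute, the tuple $(tE_r)$ gives a deformation over $\K[[t]]$. Conversely, an extension modulo $t^3$ gives a commuting tuple $(tE_r+t^2E_r')$, so the $E_r$ commute. $\bullet$

\subsection{Deformations of $W_1$}
Let $D=x\der$. For $a=fD$ we have $\theta_1(a)=f$ and $\theta_0(a)=Df$. Below, $f$ and $(Df)$ also denote multiplication operators on $U=V$. Let $\Pi=\alpha(D+\alpha)^{-1}$. Explicitly, $\Pi(1)=1$ and $\Pi(x^k)=\frac{\alpha}{k+\alpha}x^k$ for $k\ne0$, expanded in powers of $\alpha$. At $\alpha=0$ this is the constant term projection $\Pi_0$. Put
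\begin{equation}\label{family}
\begin{aligned}
\rho_R(fD)&=f\,(D+\alpha)+\lambda\,(Df)+s\,\Pi\,(Df)\,(D+\alpha),\\
\sigma(fD)&=\beta f+\mu\,Df+\beta s\,\Pi(Df).
\end{aligned}
\end{equation}
The cocycles of \cite[Theorem 5.4]{D1}, evaluated at $(u\der,v\der)$, are
\begin{align*}
\psi^1&=x^{-1}uv\der,&\psi^2&=x^{-1}\der(u)v\der,\\
\psi^3&=(u-x\der(u))\der(v)\der,&\psi^4&=\der(u)\der(v)\der .
\end{align*}

\begin{thm}\label{def1}
Formulas {\rm(\ref{family}), (\ref{shift})} and {\rm(\ref{product})} define a miniversal deformation of $W_1$, with base
$$\K[[\alpha,\beta,\lambda,\mu,s]]/J,\qquad J=(\alpha\mu-\beta\lambda,\ s\lambda,\ s\mu).$$
The classes of $\psi^1,\ldots,\psi^5$ form a basis of $H^2_{rsym}(W_1,W_1)$. The cocycle $\sum t_i\psi^i$ extends to a formal deformation if and only if
$$t_1t_4=t_2t_3,\qquad t_3t_5=t_4t_5=0.$$
\end{thm}

\pf {\it The family.} The ideal $J$ is the intersection of the primes $(s,\alpha\mu-\beta\lambda)$ and $(\lambda,\mu)$. So it suffices to check modulo each of them that $(\rho_R,\sigma)$ is a homomorphism.

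If $s=0$, then $\rho_R=\rho+\alpha\theta_1+\lambda\theta_0$ is a representation. The coboundary of $\sigma$ with respect to it is $(\alpha\mu-\beta\lambda)\theta_1\theta_0=0$.

If $\lambda=\mu=0$, the base is a domain and we may invert $\alpha$. Then
$$\rho_R=(D+\alpha)^{-1}\bigl(\rho+\alpha\theta_1+(1+s\alpha)\theta_0\bigr)(D+\alpha)$$
is a representation, and $\sigma(a)=(\beta/\alpha)\rho_R(a)1$ is a coboundary.

The linear part of the family is the cocycle
$$\xi=(\alpha\theta_1+\lambda\theta_0+s\eta,\ \beta\theta_1+\mu\theta_0),\qquad\eta(fD)u=\Pi_0(Df\cdot Du).$$

{\it Obstructions.} In $\frac12[\xi,\xi]$ the coefficients of $\alpha\mu$, $s\mu$ and $s\lambda$ are
$$o_1=(0,\theta_1\theta_0),\qquad o_2=(0,\gamma),\qquad o_3=([\theta_0,\eta],0),$$
where $\gamma(a,b)=\eta(a)\theta_0(b)-\eta(b)\theta_0(a)$. We claim that their classes are independent. Since $\eta(a)1=0$, the map $f\mapsto f(1)$ sends $[\theta_0,\eta]$ to $\gamma$. So it is enough to show that $\theta_1\theta_0$ and $\gamma$ are independent in $H^2(\g,U)$.

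Put $e_k=x^kD$, and suppose that $z_1\theta_1\theta_0+z_2\gamma$ is the coboundary of $\phi$, with $z_1,z_2\in\K$. Taking the component of degree $0$, we may assume $\phi(e_k)=\phi_kx^k$. Then
$$z_1(l-k)+2z_2k^3\delta_{k+l,0}=l\phi_l-k\phi_k-(l-k)\phi_{k+l}.$$
Taking $l=0$ gives $z_1=0$. After subtracting a combination of $\theta_0$ and $\theta_1$ from $\phi$, we have $\phi_1=\phi_2=0$. The pairs $(k,l)=(1,2),(-1,2),(-2,3)$ give $\phi_3=\phi_{-1}=\phi_{-2}=0$. The pairs $(1,-1),(2,-2)$ then give $z_2=\phi_0=4z_2$, so $z_2=0$. This proves the claim.

In particular $\eta$ is not a coboundary. The map $f\mapsto f(1)$ kills $\eta$ and fixes $\theta_0,\theta_1$, which are independent by the proof of Theorem~\ref{defn}. By Corollary~\ref{dims}, $\dim H^1(L)=5$. Thus $\alpha,\beta,\lambda,\mu,s$ are coordinates on $H^1(L)$.

\smallskip
{\it Miniversality.} Let $\mathcal O=\K[[\alpha,\beta,\lambda,\mu,s]]$, with maximal ideal $\mathfrak M$, and let $I$ be as in (d). Our family is induced by a map $\mathcal O/I\to\mathcal O/J$ that is the identity on tangent spaces. Lift it to an automorphism $\chi$ of $\mathcal O$ that is the identity on $\mathfrak M/\mathfrak M^2$. Then $\chi(I)\subset J$. So the components of the class of $\frac12[\xi,\xi]$ lie in $J$, and this class equals
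$$(\alpha\mu-\beta\lambda)[o_1]+s\mu[o_2]+s\lambda[o_3].$$
By the claim, each of the three generators of $J$ is the quadratic part of an element of $\chi(I)$. Since $J\cap\mathfrak M^3=\mathfrak MJ$, we get $J=\chi(I)+\mathfrak MJ$. By Nakayama's lemma $\chi(I)=J$. So the family is miniversal, by Proposition~\ref{functor}.

\smallskip
{\it The cocycles $\psi^i$.} Let $a=u\der$ and $b=v\der$, so that $\der v=(\theta_0+\theta_1)(b)$. Up to the coboundary $a\circ b$, we have $\psi^1=\theta_1(b)[a,x\der]$. Further,
$$\psi^2=-\theta_1(b)[a,\der],\qquad\psi^3=\der(v)[a,x\der],\qquad\psi^4=-\der(v)[a,\der].$$
Integration by parts shows that the operator $u\mapsto\Res(u\,\der^2v)$ equals $-\eta(b)+[\rho(b),\Pi_0]$. It kills $e=x\der$, so it corresponds to $\psi^5$. Therefore the class of $\sum t_i\psi^i$ has the coordinates
$$\alpha=t_1+t_3,\quad\lambda=t_3,\quad\beta=-t_2-t_4,\quad\mu=-t_4,\quad s=-t_5 .$$
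Hence the $\psi^i$ form a basis. As $J$ is generated by quadrics, a tangent vector extends to a formal curve in the base exactly when these quadrics vanish on it. This is the stated condition. $\bullet$

\medskip
{\bf Remark.} For $t_5=0$ the criterion is $t_1t_4=t_2t_3$. It replaces the condition $t_1t_3=t_2t_4=0$ stated in \cite[Theorem 5.4]{D1}. A condition of the correct shape, but with the opposite sign, was announced in \cite{D2}.

\begin{thebibliography}{99}
\bibitem{BG} M. Bendersky, S. Gitler, {\it The cohomology of certain function spaces}, Trans. Amer. Math. Soc. 326 (1991), 423--440.
\bibitem{BD} Y. Billig, K. Dykes, {\it Gelfand--Fuks cohomology of vector fields on algebraic varieties}, arXiv:2410.20316.
\bibitem{BS} R. Bott, G. Segal, {\it The cohomology of the vector fields on a manifold}, Topology 16 (1977), 285--298.
\bibitem{D1} A. Dzhumadil'daev, {\it Cohomologies and deformations of right-symmetric algebras}, arXiv:math/9807065.
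\bibitem{D2} A. Dzhumadil'daev, {\it Minimal polynomial identities for right-symmetric algebras}, arXiv:math/9809082.
\bibitem{ES} J. Ecker, M. Schlichenmaier, {\it The vanishing of the low-dimensional cohomology of the Witt and the Virasoro algebra}, arXiv:1707.06106.
\bibitem{Fi} A. Fialowski, {\it Formal rigidity of the Witt and Virasoro algebra}, arXiv:1202.3132.
\bibitem{F} D. B. Fuks, {\it Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.
\bibitem{GF} I. M. Gelfand, D. B. Fuks, {\it Cohomology of the Lie algebra of formal vector fields}, Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970), 322--337.
\bibitem{Go} C. Godbillon, {\it Cohomologies d'alg\`ebres de Lie de champs de vecteurs formels}, S\'eminaire Bourbaki 1972/73, exp. 421.
\bibitem{GM} W. Goldman, J. Millson, {\it The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988), 43--96.
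\bibitem{Ha} A. Haefliger, {\it Sur la cohomologie de l'alg\`ebre de Lie des champs de vecteurs}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 503--532.
\bibitem{HK} B. Hennion, M. Kapranov, {\it Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras}, arXiv:1811.05032.
\bibitem{HS} G. Hochschild, J.-P. Serre, {\it Cohomology of Lie algebras}, Ann. of Math. 57 (1953), 591--603.
\bibitem{KCB} X. Kong, H. Chen, C. Bai, {\it Classification of graded left-symmetric algebra structures on Witt and Virasoro algebras}, arXiv:0706.4229.
\bibitem{Ma} M. Manetti, {\it Deformation theory via differential graded Lie algebras}, arXiv:math/0507284.
\bibitem{Me} A. Medina, {\it Flat left-invariant connections adapted to the automorphism structure of a Lie group}, J. Differential Geom. 16 (1981), 445--474.
\bibitem{Sch} M. Schlichenmaier, {\it An elementary proof of the vanishing of the second cohomology of the Witt and Virasoro algebra with values in the adjoint module}, arXiv:1111.6625.
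\bibitem{Ts} T. Tsujishita, {\it Continuous cohomology of the Lie algebra of vector fields}, Mem. Amer. Math. Soc. 253 (1981).
\end{thebibliography}

\end{document}
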